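\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\CC{{\mathcal C}}
\def\T{{\mathcal T}}
\def\Sb{{\mathcal S}}
\def\dd{\,{\rm d}}

\begin{document}
\title[The threshold for a fully nonlocal semilinear problem]{The exact threshold for global existence in the space-time fractional semilinear heat equation in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\partial_t^\alpha u+(-\Delta)^\beta u=|u|^{p-1}u$ in $\R^N$, with a Caputo derivative of order $\alpha\in(0,1)$, for all $N\ge1$, $\beta\in(0,1]$ and $p>1$. Cort\'azar, Quir\'os and Wolanski showed that nontrivial nonnegative global solutions exist precisely when $p\ge1+\frac{2\beta}N$. They gave a smallness condition for global existence and a largeness condition for blow-up, with unrelated constants.

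We first show that the existence time is governed, up to constants, by the scale invariant averages of the datum over all balls. We then find the optimal constant $m_*$. The solution is global if the scale invariant averages over all measurable sets are at most $m_*$. There is no global nonnegative solution if the averages over large balls exceed $m_*$, even in logarithmic mean. Under the Joseph--Lundgren condition, $m_*$ is the explicit constant of the singular steady state, and does not depend on $\alpha$. In all other cases $m_*$ is strictly decreasing in $\alpha$, and lies strictly above the constant of the singular steady state whenever the latter exists.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim}

This paper deals with the Cauchy problem
\begin{equation}\label{eq:P}
\partial_t^\alpha u+(-\Delta)^\beta u=|u|^{p-1}u\quad\text{in }\Omega_T:=\R^N\times(0,T),\qquad u(\cdot,0)=\mu,
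\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative. Throughout, $N\ge1$, $\alpha\in(0,1)$, $\beta\in(0,1]$ and $p>1$. The datum $\mu$ is a Radon measure, written $u_0$ when it is a function. Let $Z$ and $Y$ be the kernels of the linear problem (see Section~\ref{sec:kernels}), and put
\[
\LL_\mu(x,t)=\int_{\R^N}Z(x-y,t)\dd\mu(y),\qquad
\K F(x,t)=\int_0^t\!\!\int_{\R^N}Y(x-y,t-s)F(y,s)\dd y\dd s.
\]
A \emph{solution} in $\Omega_T$ is a measurable function such that
\begin{equation}\label{eq:mild}
u=\LL_\mu+\K(|u|^{p-1}u)\quad\text{a.e.\ in }\Omega_T,
\end{equation}
with absolutely convergent integrals. It is \emph{global} if $T=\infty$. If $u_0\in L^q(\R^N)$, we call $u$ an \emph{$L^q$-solution} when, in addition, $u\in L^\infty_{\rm loc}([0,T);L^q(\R^N))$ and $\|(u-\LL_{u_0})(\cdot,t)\|_q\to0$ as $t\to0^+$, outside a null set of times. For $q<\infty$ the last condition says that $u(\cdot,t)\to u_0$ in $L^q$. The relevant exponents are
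\[
\gamma=\frac{2\beta}{p-1},\qquad \ell=\frac N\gamma,\qquad p_f=1+\frac{2\beta}N.
\]
Thus $p\ge p_f$ if and only if $\gamma\le N$.

Cort\'azar, Quir\'os and Wolanski~\cite{CQW}, working in dimensions $N>4\beta$, proved that $p_f$ is the Fujita exponent of~\eqref{eq:P}. For $p\ge p_f$ they obtained global solutions when $\|u_0\|_\ell$ is small and $u_0$ has some further integrability. They also showed that $u_0\ge0$ has no global solution if $R^{\gamma-N}\int_{B_R}u_0$ is large for some $R$. Our aim is to close the gap between conditions of these two kinds, first up to constants and then with the exact constant.

\subsection{Main results}

For $T\in(0,\infty]$ let
\[
[\mu]_T=\sup\big\{R^{\gamma-N}|\mu|(B_R(x)):\ x\in\R^N,\ 0<R<T^{\frac\alpha{2\beta}}\big\}.
\]
In Section~\ref{sec:times} we prove that, for every $p>1$, there are constants $c_1,c_2>0$ such that
\begin{itemize}
\item if $[\mu]_T\le c_1$, there is a solution in $\Omega_T$, and $|u|\le2\LL_{|\mu|}$;
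\item if $\mu\ge0$ and $[\mu]_T>c_2$, there is no nonnegative solution in $\Omega_T$.
\end{itemize}
The pointwise bound yields $L^q$-solutions for every $q\in[1,\infty]$ with no further integrability assumption. All the centres $x$ are needed. In particular, the criterion with balls centred at the origin stated in \cite[Theorem~5.2]{CQW} has to be corrected; see Remark~\ref{rem:centres}.

The core of the paper concerns the optimal constant. Let $p\ge p_f$, and let $\mu_\gamma$ be the radial measure with $\mu_\gamma(B_R)=R^{N-\gamma}$ for all $R>0$. That is, $\mu_\gamma=\frac{N-\gamma}{N\omega_N}|x|^{-\gamma}\dd x$ if $p>p_f$, and $\mu_\gamma=\delta_0$ if $p=p_f$. We define
\begin{equation}\label{eq:mstar}
m_*=m_*(\alpha)=\sup\{m>0:\ \text{the datum }m\mu_\gamma\text{ has a global nonnegative solution}\},
\end{equation}
and we measure the data by
\begin{gather*}
\|u_0\|_*=\sup_{R>0}\ \sup_{|E|=|B_R|}R^{\gamma-N}\int_E|u_0|,\\
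D(\mu)=\limsup_{K\to\infty}\ \sup_{x\in\R^N,\,R>0}\ \frac1{\log K}\int_R^{KR}r^{\gamma-N}\mu(B_r(x))\frac{{\rm d}r}r.
\end{gather*}
For $p>p_f$ the first quantity is a norm on weak $L^\ell$. If $u_0\ge0$, then $D(u_0)\le[u_0]_\infty\le\|u_0\|_*$. In Sections~\ref{sec:global} and~\ref{sec:blowup} we show that the \emph{same} number $m_*$ decides on both sides.
\begin{itemize}
\item If $\|u_0\|_*\le m_*$, there is a global solution. It is an $L^q$-solution whenever $u_0\in L^q(\R^N)$, provided that $q\ge\ell$ in the case of equality.
\item If $\mu\ge0$ and $D(\mu)>m_*$, there is no global nonnegative solution.
\end{itemize}
For example, if $p>p_f$, the datum $\kappa(1+|x|)^{-\gamma}$, $\kappa>0$, has a global bounded-on-strips solution if and only if $\kappa\le\frac{N-\gamma}{N\omega_N}m_*$. One might hope that $[u_0]_\infty\le m_*$ characterizes global existence for all nonnegative data. We prove that this is false for every $p>p_f$.

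In Section~\ref{sec:value} we study the value of $m_*$. If $N>2\beta$, put $p_c=\frac N{N-2\beta}$, $\sigma_0=\frac{N-2\beta}2$ and
\[
\Lambda(\sigma)=2^{2\beta}\frac{\Gamma(\frac{N-\sigma}2)\Gamma(\frac{\sigma+2\beta}2)}{\Gamma(\frac{N-\sigma-2\beta}2)\Gamma(\frac\sigma2)},\qquad0<\sigma<N-2\beta.
\]
If moreover $p>p_c$, the equation has the singular steady state
\[
U=\Lambda(\gamma)^{\frac1{p-1}}|x|^{-\gamma}=m_s\mu_\gamma,\qquad m_s=\frac{N\omega_N}{N-\gamma}\Lambda(\gamma)^{\frac1{p-1}}.
\]
The \emph{Joseph--Lundgren condition} is
\begin{equation}\label{eq:JL}\tag{JL}
N>2\beta,\qquad\gamma<\sigma_0,\qquad p\Lambda(\gamma)\le\Lambda(\sigma_0).
\end{equation}
For $\beta=1$ it reads $N\ge11$ and $p\ge1+4/(N-4-2\sqrt{N-1})$. We obtain the following dichotomy.
\begin{itemize}
\item If \eqref{eq:JL} holds, then $m_*(\alpha)=m_s$ for all $\alpha\in(0,1)$.
\item Otherwise $m_*$ is strictly decreasing in $\alpha$, and $m_*>m_s$ whenever $U$ exists.
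\end{itemize}
Hence, although the Fujita exponent never depends on the order of the time derivative, the threshold does, except exactly in the range~\eqref{eq:JL}.

\subsection{Precedents}

The subject starts with Fujita~\cite{Fu}; see~\cite{QS}. For $\alpha=\beta=1$, Baras and Pierre~\cite{BP} characterized the admissible measures by duality. Explicit norms that separate global existence from blow-up, up to constants, were found recently by Takahashi~\cite{Ta} and by Diebou and Phuc~\cite{DP}. It is shown in~\cite{Ta} that the Morrey norm $[\,\cdot\,]_\infty$ is not one of them. In the same classical case, the role of the Joseph--Lundgren exponent for data comparable to $U$ is well known~\cite{Wa,SW,QS}. For $\alpha=1$ and $\beta<1$, see Biler and Pilarczyk~\cite{BiP}, and Biler~\cite{Bi}, who discusses the discrepancy between the constants for global existence and for blow-up. The fractional form of~\eqref{eq:JL} appears in~\cite{DDW}.

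For $\alpha<1$ and $\beta=1$, the Fujita exponent is due to Zhang and Sun~\cite{ZS}, and the local theory in Lebesgue spaces was developed in~\cite{GMS}. Small selfsimilar solutions are studied in~\cite{SS}. The works closest to Section~\ref{sec:times} also assume $\beta=1$. Hisa and Kojima~\cite{HK} proved that the bound on $[\mu]_T$ is necessary. They proved that its smallness is sufficient if $p\le p_f$, while for $p>p_f$ they require a Morrey norm built on $L^r$ with $r>1$. For $p=p_f$ they also showed that the admissible masses are of order $(1-\alpha)^{N/2}$ as $\alpha\to1$. Global existence for small $[\mu]_\infty$ can be deduced, through an embedding, from the Besov--Morrey theory of Oka and Zhanpeisov~\cite{OZ}. So the novelty of Section~\ref{sec:times} lies in the range $\beta<1$ and in the pointwise bound. None of these works gives optimal constants. To our knowledge, the results of Sections~\ref{sec:global}--\ref{sec:value} are new also for $\beta=1$.

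Several of our tools are borrowed. The concave change of unknown in Proposition~\ref{prop:linear} comes from~\cite{BCMR,BC}. The estimates that it gives are versions for $\K$ of those of Brezis and Cabr\'e~\cite{BC}, Kalton and Verbitsky~\cite{KV}, and Grigor'yan and Verbitsky~\cite{GV}. Comparison of concentrations is a classical technique; see~\cite{VV} for fractional diffusion. Subordination between different time orders can be found in~\cite{Ba}. The second half of Lemma~\ref{lem:minimal} imitates the usual survival argument for branching random walks.

\subsection{Some open problems}

\subsubsection{The remaining constants} When \eqref{eq:JL} fails we have no closed formula for $m_*$. For $p>p_f$ we do not determine the best values of $c_1$ and $c_2$, although we show that $c_1\le m_*<c_2$.

\subsubsection{Uniqueness} We do not study uniqueness. When $N>4\beta$, $q>\ell$ and $q\ge p$, the uniqueness and continuation results of \cite[Section~3]{CQW} apply. In that range our solutions are the maximal $L^q$-solutions, and the absence of a global solution means that the $L^q$ norm blows up in finite time.

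\subsection{Notations}

We write $B_R=B_R(0)$ and $\omega_N=|B_1|$. The symbol $\mathbf 1_E$ stands for an indicator function, and $*$ for convolution in space. Unless otherwise stated, constants depend only on $N,\alpha,\beta,p$. \emph{Radially decreasing} means radial and nonincreasing in $|x|$. Inequalities between functions of $(x,t)$ hold almost everywhere.

\section{Estimates for the kernels}\label{sec:kernels}

\subsection{Subordination}

Let $P_\tau$ be the kernel of $e^{-\tau(-\Delta)^\beta}$. It is a smooth probability density, radial and strictly decreasing in $|x|$. Moreover, $P_\tau(x)=\tau^{-\frac N{2\beta}}P_1(x\tau^{-\frac1{2\beta}})$ and $P_1(x)\le C(1+|x|)^{-N-2\beta}$. Covering $\R^N$ by balls we get, for $\mu\ge0$,
\begin{equation}\label{eq:cover}
\|P_\tau*\mu\|_\infty\le C\varrho^{-N}\sup_x\mu(B_\varrho(x)),\qquad\varrho=\tau^{\frac1{2\beta}}.
\end{equation}
The Wright function $M_\alpha$ is a probability density on $(0,\infty)$. It is continuous and positive on $[0,\infty)$, and decays faster than any exponential. The functions
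\[
g_\tau(t)=\alpha\tau t^{-1-\alpha}M_\alpha(\tau t^{-\alpha}),\qquad h_\tau(t)=t^{-\alpha}M_\alpha(\tau t^{-\alpha})
\]
have Laplace transforms in $t$ equal to $e^{-\tau\lambda^\alpha}$ and $\lambda^{\alpha-1}e^{-\tau\lambda^\alpha}$, respectively; see \cite[Appendix~F]{Ma}. Consequently, the convolution in time of $g_\sigma$ with $g_\tau$ is $g_{\sigma+\tau}$, that of $g_\sigma$ with $h_\tau$ is $h_{\sigma+\tau}$, and
\begin{equation}\label{eq:gh}
\int_0^\infty g_\tau(t)\dd t=\int_0^\infty h_\tau(t)\dd\tau=1,\qquad\int_0^tg_\tau(s)\dd s=\int_\tau^\infty h_\sigma(t)\dd\sigma.
\end{equation}
The kernels in~\eqref{eq:mild} are given by (see~\cite{Ba,HK})
\[
Z(x,t)=\int_0^\infty h_\tau(t)P_\tau(x)\dd\tau,\qquad Y(x,t)=\int_0^\infty g_\tau(t)P_\tau(x)\dd\tau.
\]
They are radially decreasing, lower semicontinuous, and bounded away from zero on compact subsets of $\Omega_\infty$. Also, $\|Z(\cdot,t)\|_1=1$ and $\|Y(\cdot,t)\|_1=t^{\alpha-1}/\Gamma(\alpha)$. The operators
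\[
Q_\tau F(x,t)=\int_0^tg_\tau(t-s)\,\big(P_\tau*F(\cdot,s)\big)(x)\dd s
\]
form a positive semigroup, strongly continuous on $L^1(\Omega_T)$, and $\K=\int_0^\infty Q_\tau\dd\tau$. By the convolution identities above,
\begin{equation}\label{eq:exc}
Q_\tau f\le f\quad\text{for all }\tau>0
\end{equation}
if $f=\LL_\mu$ with $\mu\ge0$, or if $f=\K F$ with $F\ge0$.

Finally, let $r>0$, $x_0\in\R^N$ and $O\in O(N)$. Then~\eqref{eq:mild} is invariant under
\begin{equation}\label{eq:scaling}
u(x,t)\mapsto r^\gamma u(x_0+rOx,r^{\frac{2\beta}\alpha}t),\qquad\mu(E)\mapsto r^{\gamma-N}\mu(x_0+rOE).
\end{equation}

\subsection{A family of majorants}

For $\mu\ge0$ and $\theta\in(0,1]$ let
\[
V_\theta(\cdot,t)=\int_0^\infty\varphi_\theta(s)\,P_{st^\alpha}*\mu\dd s,\qquad\varphi_\theta(s)=e^{-s}\min\{s,1\}^{\theta-1}.
\]
Since $\int_{B_1(x)}P_\tau*\mu\le\sup_y\mu(B_1(y))$, these functions are finite a.e.\ if $[\mu]_T<\infty$ for some $T$. Since $M_\alpha(s)\le Ce^{-s}$, we have $\LL_\mu\le CV_1\le CV_\theta$.

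\begin{lema}\label{lem:V}
Let $\mu\ge0$ and $0<\theta<\min\{1,p-1\}$. With constants that depend also on $\theta$,
\begin{align}
V_1^p&\le C[\mu]_T^{p-1}\,t^{-\alpha}V_\theta\quad\text{in }\Omega_T,\label{eq:V1}\\
\K(t^{-\alpha}V_\theta)&\le CV_1\quad\text{in }\Omega_\infty.\label{eq:V2}
\end{align}
\end{lema}

\begin{proof}
The norm $\|P_\tau*\mu\|_\infty$ is nonincreasing in $\tau$. Hence~\eqref{eq:cover} gives
\[
\|P_{st^\alpha}*\mu\|_\infty^{p-1}\le C[\mu]_T^{p-1}t^{-\alpha}\min\{s,1\}^{-1},\qquad t<T,\ s>0.
\]
Then \eqref{eq:V1} follows from H\"older's inequality,
\[
V_1^p\le\Big(\int_0^\infty e^{-s}\min\{s,1\}^{-\frac\theta{p-1}}\dd s\Big)^{p-1}\int_0^\infty e^{-s}\min\{s,1\}^\theta(P_{st^\alpha}*\mu)^p\dd s.
\]

By the semigroup property and scaling, $\K(t^{-\alpha}V_\theta)(\cdot,t)=\int_0^\infty k(\tau)P_{\tau t^\alpha}*\mu\dd\tau$, where
\[
k(\tau)=\int_0^1\!\!\int_0^\tau g_{\tau-\sigma}(1-r)\,r^{-2\alpha}\varphi_\theta(\sigma r^{-\alpha})\dd\sigma\dd r.
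\]
We need $k(\tau)\le Ce^{-\tau}$. If $r<1/2$, then $g_{\tau-\sigma}(1-r)\le Ce^{\sigma-\tau}$. So these values of $r$ contribute at most
\[
Ce^{-\tau}\int_0^{1/2}r^{-\alpha}\dd r\int_0^\infty\varphi_\theta(s)e^{2^{-\alpha}s}\dd s\le Ce^{-\tau}.
\]
This is where $\alpha<1$ is essential. If $r>1/2$, we use $r^{-2\alpha}\varphi_\theta(\sigma r^{-\alpha})\le4\varphi_\theta(\sigma)$. We also use $\int_0^1g_{\tau-\sigma}(s)\dd s\le Ce^{-2(\tau-\sigma)}$, which comes from~\eqref{eq:gh}. The contribution is then at most
\[
Ce^{-\tau}\int_0^\tau e^{-(\tau-\sigma)}\min\{\sigma,1\}^{\theta-1}\dd\sigma\le Ce^{-\tau}.\qedhere
\]
\end{proof}

\section{Basic theory}

We say that a measurable function $f\ge0$ is \emph{$T$-admissible} if it has a \emph{supersolution}. By this we mean a function $v\ge0$, finite a.e., with $v\ge f+\K v^p$ in $\Omega_T$. In that case the iterates
\begin{equation}\label{eq:picard}
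w_0=0,\qquad w_{n+1}=f+\K w_n^p
\end{equation}
increase to the \emph{minimal solution} $w\le v$ of $w=f+\K w^p$. A measure $\mu\ge0$ is $T$-admissible if $\LL_\mu$ is, that is, if~\eqref{eq:P} has a nonnegative solution in $\Omega_T$.

The set of $T$-admissible functions is convex, and contains every nonnegative function lying below one of its elements. By the local lower bound for $Y$, any supersolution has $v^p\in L^1_{\rm loc}(\R^N\times[0,T))$.

\subsection{Comparison with the linear part}

\begin{prop}\label{prop:linear}
Let $f>0$ satisfy~\eqref{eq:exc} in $\Omega_T$.
\begin{itemize}
\item[(a)] If $\lambda f$ is $T$-admissible for some $\lambda>1$, the minimal solution for $f$ satisfies
\[
w\le C_\lambda f,\qquad C_\lambda:=(1-\lambda^{1-p})^{-\frac1{p-1}}.
\]
\item[(b)] If $f$ is $T$-admissible, then $\K f^p\le f/(p-1)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $W=\lambda f+\K F$, with $F=W^p$, be the minimal solution for $\lambda f$, and put $z=W/f\ge\lambda$. The function $\Phi(\zeta)=(\zeta^{1-p}+1-\lambda^{1-p})^{-1/(p-1)}$ is increasing and concave. It satisfies
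\[
\Phi(\lambda)=1,\qquad\Phi<C_\lambda,\qquad\Phi'(\zeta)=\Phi(\zeta)^p\zeta^{-p}.
\]
Set $v=f(\Phi(z)-1)$. Fix a point $(x,t)$ and write $\bar z=z(x,t)$. By concavity,
\[
\Phi(\zeta)-1\le\Phi'(\bar z)(\zeta-\lambda)+\kappa,\qquad\kappa:=\Phi(\bar z)-1-\Phi'(\bar z)(\bar z-\lambda)\ge0.
\]
Hence $v\le\Phi'(\bar z)\K F+\kappa f$ in $\Omega_T$, with equality at $(x,t)$. We apply $Q_\ep$ and evaluate at $(x,t)$. Using~\eqref{eq:exc} and $Q_\ep\K F=\K F-\int_0^\ep Q_\tau F\dd\tau$, we obtain
\[
v\ge Q_\ep v+\ep F_\ep,\qquad F_\ep:=\Phi'(z)\,\frac1\ep\int_0^\ep Q_\tau F\dd\tau.
\]
In particular, $Q_\tau v\le v$ for all $\tau$. Applying $\int_0^SQ_\tau\dd\tau$ and cancelling finite terms gives
\[
\ep\int_0^SQ_\tau F_\ep\dd\tau\le\int_0^\ep Q_\tau v\dd\tau\le\ep v.
\]
Thus $\K F_\ep\le v$. If $0\le\tilde F\le F$ is integrable, then $\frac1\ep\int_0^\ep Q_\tau\tilde F\dd\tau\to\tilde F$ a.e.\ along a sequence $\ep\to0$. Fatou's lemma gives $\K(\Phi'(z)\tilde F)\le v$. Letting $\tilde F\nearrow F$,
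\[
f\Phi(z)\ge f+\K(\Phi'(z)W^p)=f+\K\big((f\Phi(z))^p\big).
\]
So $f\Phi(z)$ is a supersolution for $f$, and $w\le f\Phi(z)\le C_\lambda f$.

(b) Apply (a) to $\ep f$ with $\lambda=1/\ep$. This gives $\ep f+\ep^p\K f^p\le\ep(1-\ep^{p-1})^{-1/(p-1)}f$. Now subtract $\ep f$, divide by $\ep^p$ and let $\ep\to0$.
\end{proof}

\begin{coro}\label{cor:Lq}
If $|\mu|$ is $T$-admissible, the Picard iterates of~\eqref{eq:mild} converge to a solution $u$ in $\Omega_T$, which is nonnegative if $\mu\ge0$. If $\lambda|\mu|$ is $T$-admissible with $\lambda>1$, then $|u|\le C_\lambda\LL_{|\mu|}$. If in addition $\mu=u_0\in L^q(\R^N)$, $q\in[1,\infty]$, then $u$ is an $L^q$-solution.
\end{coro}

\begin{proof}
Let $u^{(n)}$ be the iterates starting from zero, and let $w_n$ be given by~\eqref{eq:picard} with $f=\LL_{|\mu|}$. We have $\big||a+b|^{p-1}(a+b)-|a|^{p-1}a\big|\le(|a|+|b|)^p-|a|^p$, and the right-hand side increases with $|a|$ and $|b|$. By induction, $|u^{(n)}|\le w_n$ and $|u^{(n+1)}-u^{(n)}|\le w_{n+1}-w_n$. Hence $u^{(n)}$ converges a.e.\ to some $u$ with $|u|\le w$, and $u$ is a solution by dominated convergence. The pointwise bound follows from Proposition~\ref{prop:linear}(a), and it gives $\|u(\cdot,t)\|_q\le C_\lambda\|u_0\|_q$.

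It remains to check that $\|\K f^p(\cdot,t)\|_q\to0$ as $t\to0$. Write $|u_0|=a+b$ with $a=\min\{|u_0|,k\}$. Applying Proposition~\ref{prop:linear}(b) to $\LL_b$,
\[
\|\K f^p(\cdot,t)\|_q\le2^p\|\K\LL_a^p(\cdot,t)\|_q+2^p\|\K\LL_b^p(\cdot,t)\|_q\le Ck^{p-1}t^\alpha\|u_0\|_q+C\|b\|_q.
\]
Let $t\to0$ and then $k\to\infty$.
\end{proof}

\subsection{A universal bound}

\begin{lema}\label{lem:closed}
Let $v$ be positive and finite a.e., with $v\ge\K v^p$ in $\Omega_\infty$. Then $\int_0^R\int_{B_R}v^p\le C(R)$ for all $R>0$, where $C(R)$ does not depend on $v$. As a consequence, a vague limit of $\infty$-admissible measures is $\infty$-admissible.
\end{lema}

\begin{proof}
Let $F=\min\{v^p,k\}\mathbf 1_{B_R\times(0,R)}$, $J=\iint F$ and $f=\K F>0$. Since $v\ge\frac12f+\frac12\K v^p$, the function $2^{-1/(p-1)}v$ is a supersolution for $2^{-p/(p-1)}f$. By Proposition~\ref{prop:linear}(b), $\K f^p\le Cf$.

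We integrate this inequality over $\R^N\times(R+2,R+3)$. The right-hand side is at most $CJ$. The left-hand side is at least $c(R)J^p$, because $f\ge c(R)J$ in $B_1\times(R+1,R+2)$. So $J\le C(R)$, and we let $k\to\infty$.

Now let $\mu_n\to\mu\ne0$ vaguely, with global supersolutions $v_n$. Since $Z$ is lower semicontinuous, $\LL_\mu\le\liminf\LL_{\mu_n}$. By Fatou's lemma and the bound just proved, $\liminf v_n$ is finite a.e.\ and is a supersolution for $\LL_\mu$.
\end{proof}

\subsection{Comparison of concentrations}

For a measurable function $\phi\ge0$ on $\R^N$ let
\[
\CC\phi(R)=\sup\Big\{\int_E\phi:\ |E|=|B_R|\Big\}.
\]
We write $\phi\prec\psi$ if $\CC\phi\le\CC\psi$. If $\psi$ is radially decreasing, then $\CC\psi(R)=\int_{B_R}\psi$. We use two classical facts; see \cite[Chapter~2]{BS} and \cite[Theorem~3.7]{LL}.

The first is the Hardy--Littlewood--P\'olya inequality: $\phi\prec\psi$ implies $\phi^p\prec\psi^p$.

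For the second, let $k\ge0$ be radially decreasing and integrable. Then $k*\mathbf 1_{B_R}=\int_0^\infty\mathbf 1_{B_r}\dd\pi(r)$ for some measure $\pi\ge0$, and the Riesz rearrangement inequality gives
\begin{equation}\label{eq:riesz}
\CC(k*\phi)(R)\le\int_0^\infty\CC\phi(r)\dd\pi(r).
\end{equation}
If $\phi$ is radially decreasing, then so is $k*\phi$, and equality holds.

\begin{lema}\label{lem:sym}
Let $f(\cdot,t)\prec\bar f(\cdot,t)$, with $\bar f(\cdot,t)$ radially decreasing, for all $t<T$. If $\bar f$ is $T$-admissible, then so is $f$.
\end{lema}

\begin{proof}
Let $w_n$ and $\bar w_n$ be the corresponding iterates~\eqref{eq:picard}. The functional $\CC$ is subadditive, and it is additive on radially decreasing functions. By induction and the two facts above, $\bar w_n(\cdot,t)$ is radially decreasing and $w_n(\cdot,t)\prec\bar w_n(\cdot,t)$. The limit $\bar w(\cdot,t)$ is locally integrable for a.e.\ $t$. Hence $\lim w_n$ is finite a.e.
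\end{proof}

\section{Existence times}\label{sec:times}

\begin{teo}\label{teo:morrey}
Let $p>1$. There are constants $c_1,c_2>0$ such that the following holds for every $T\in(0,\infty]$.
\begin{itemize}
\item[(a)] If $[\mu]_T\le c_1$, problem~\eqref{eq:P} has a solution in $\Omega_T$ with $|u|\le2\LL_{|\mu|}$, nonnegative if $\mu\ge0$. It is an $L^q$-solution if $\mu=u_0\in L^q(\R^N)$, $q\in[1,\infty]$.
\item[(b)] If $\mu\ge0$ and~\eqref{eq:P} has a nonnegative solution in $\Omega_T$, then $[\mu]_T\le c_2$.
\end{itemize}
\end{teo}

Thus the maximal existence time for $\mu\ge0$ lies between $\sup\{T:[\mu]_T\le c_1\}$ and $\sup\{T:[\mu]_T\le c_2\}$. If $p<p_f$, then $[\mu]_\infty=\infty$ for all $\mu\ne0$, and we recover the Fujita phenomenon. The theorem also settles the questions on existence in small dimensions and on instantaneous blow-up raised in \cite[Section~1.4]{CQW}.

\begin{coro}
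Let $q\in[1,\infty]$. If $q\ge\ell$, every $u_0\in L^q(\R^N)$ has a local $L^q$-solution. If $q<\ell$, some nonnegative $u_0\in L^q(\R^N)$ has no nonnegative solution in any $\Omega_T$.
\end{coro}

\begin{proof}
If $q\ge\ell$, then $[u_0]_T\to0$ as $T\to0$, by H\"older's inequality and, when $q=\ell$, the absolute continuity of the integral. If $q<\ell$, take $u_0=|x|^{-b}\mathbf 1_{B_1}$ with $\gamma<b<N/q$.
\end{proof}

\begin{rem}\label{rem:centres}
Let $p>p_f$ and $u_0=M\mathbf 1_{B_1(x_0)}$ with $M\omega_N>c_2$. There is no global nonnegative solution, whatever $x_0$ is. Yet $\sup_RR^{\gamma-N}\int_{B_R}u_0\le M\omega_N(|x_0|-1)^{\gamma-N}$, which tends to $0$ as $|x_0|\to\infty$. So smallness of the centred averages does not imply global existence, contrary to Theorem~5.2 in the May 2024 version of~\cite{CQW}. In the estimate of $\LL_{22}$ there, the exponent of the large parameter should be $N-\gamma$ rather than $\gamma-N$.
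\end{rem}

Existence will follow from the next lemma, which is used twice more later on.

\begin{lema}\label{lem:small}
Let $\mu\ge0$, $[\mu]_T\le m$ and $0<\theta<\min\{1,p-1\}$. There is $\ep_0=\ep_0(m,\theta)>0$ such that every $b\ge0$ with $b^p\le\ep_0t^{-\alpha}V_\theta$ in $\Omega_T$ is $T$-admissible.
\end{lema}

\begin{proof}
Let $v=b+\kappa V_1$. By Lemma~\ref{lem:V}, $\K v^p\le C(\ep_0+\kappa^pm^{p-1})V_1$. This is at most $\kappa V_1$ if we take first $\kappa$ and then $\ep_0$ small. So $v$ is a supersolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:morrey}]
(a) Fix $\theta$ as in Lemma~\ref{lem:small}. If $\mu\ge0$ and $[\mu]_T\le1$, then $(c\LL_\mu)^p\le Cc^pt^{-\alpha}V_\theta$ by~\eqref{eq:V1}. Hence $c\mu$ is $T$-admissible for a small constant $c$. Choose $\lambda$ with $C_\lambda=2$, put $c_1=c/\lambda$, and apply Corollary~\ref{cor:Lq}.

(b) Let $R<T^{\alpha/(2\beta)}$. Let $\nu$ be the restriction of $\mu$ to $B_R(x_0)$, and suppose that its mass $m$ is positive. Since $\nu$ is $T$-admissible, Proposition~\ref{prop:linear}(b), integrated in $x$, gives
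\[
\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\|\LL_\nu(\cdot,s)\|_p^p\dd s\le\frac m{p-1}\quad\text{for a.e. }t<T.
\]
For $s\le R^{2\beta/\alpha}$ we have $\int_{B_{2R}(x_0)}\LL_\nu(\cdot,s)\ge m\int_{B_R}Z(\cdot,s)\ge m\int_{B_1}Z(\cdot,1)$. By H\"older's inequality, $\|\LL_\nu(\cdot,s)\|_p^p\ge cm^pR^{-N(p-1)}$. Letting $t\nearrow R^{2\beta/\alpha}$ we get $m^{p-1}R^{2\beta-N(p-1)}\le C$, that is, $R^{\gamma-N}m\le c_2$.
\end{proof}

\section{Global existence above the Fujita exponent}\label{sec:global}

From now on $p\ge p_f$. Since $[\mu_\gamma]_\infty=1$, the number~\eqref{eq:mstar} satisfies $c_1\le m_*\le c_2$. By Lemma~\ref{lem:closed} the supremum is attained, so that
\[
f_*:=m_*\LL_{\mu_\gamma}\quad\text{is $\infty$-admissible.}
\]

\begin{teo}\label{teo:global}
If $\|u_0\|_*\le m_*$, problem~\eqref{eq:P} has a global solution $u$, nonnegative if $u_0\ge0$. Moreover:
\begin{itemize}
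\item[(a)] if $\|u_0\|_*<m_*$, then $|u|\le\big(1-(\|u_0\|_*/m_*)^{p-1}\big)^{-\frac1{p-1}}\LL_{|u_0|}$ in $\Omega_\infty$;
\item[(b)] if $u_0\in L^r(\R^N)$ for some $r\in[\ell,\infty]$, then $|u|\le C(T,u_0)\LL_{|u_0|}$ in $\Omega_T$ for all $T<\infty$.
\end{itemize}
In both cases $u$ is a global $L^q$-solution for every $q\in[1,\infty]$ such that $u_0\in L^q(\R^N)$.
\end{teo}

Since $\|u_0\|_*\le\omega_N^{1-1/\ell}\|u_0\|_\ell$, this contains the global existence result for small data in $L^\ell$ of~\cite{CQW}.

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem~\ref{teo:global}, except for {\rm(b)}]
Let $u_0\ne0$ and $\lambda=m_*/\|u_0\|_*\ge1$. By~\eqref{eq:riesz} with $k=Z(\cdot,t)$,
\[
\lambda\,\CC\big(\LL_{|u_0|}(\cdot,t)\big)(R)\le m_*\int_0^\infty\mu_\gamma(B_r)\dd\pi(r)=\int_{B_R}f_*(\cdot,t).
\]
By Lemma~\ref{lem:sym}, $\lambda|u_0|$ is $\infty$-admissible. Now apply Corollary~\ref{cor:Lq}.
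\end{proof}

\subsection{At the threshold}

For $\tau,R\ge0$, not both zero, let $d(\tau,R)$ be the mean value of $m_*P_\tau*\mu_\gamma$ over $B_R$. Here $P_0=\delta_0$, and for $R=0$ the mean is understood as the value at the origin. The function $d$ is continuous, positive, and homogeneous of degree $-\gamma$ in $(\tau^{1/(2\beta)},R)$. Therefore
\begin{equation}\label{eq:d}
c\varrho^{-\gamma}\le d(\tau,R)\le C\varrho^{-\gamma},\qquad\varrho:=\max\{\tau^{\frac1{2\beta}},R\}.
\end{equation}
Since $f_*$ is radially decreasing, $f_*(x,t)\le\int_0^\infty h_\tau(t)d(\tau,|x|)\dd\tau$. As $h_\tau(t)\le Ct^{-\alpha}$, it follows that
\begin{equation}\label{eq:fdecay}
f_*(x,t)\le C|x|^{-\gamma},\qquad\lim_{t\to\infty}f_*(x,t)=0\quad\text{for }x\ne0.
\end{equation}

The next result shows that some room at small scales suffices to go beyond $m_*$ on any bounded time interval.

\begin{prop}\label{prop:border}
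Let $u_0\ge0$ satisfy $\|u_0\|_*\le m_*$ and $\CC u_0(r)=o(r^{N-\gamma})$ as $r\to0$. For every $T<\infty$ there is $\lambda>1$ such that $\lambda u_0$ is $T$-admissible. If $\CC u_0(r)=o(r^{N-\gamma})$ also as $r\to\infty$, we may take $T=\infty$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $u_0$. By~\eqref{eq:riesz} and Lemma~\ref{lem:sym}, we may replace $u_0$ by its symmetric decreasing rearrangement.

\emph{Short times.} Let $b=3\LL_{u_0}\mathbf 1_{\{t<t_0\}}$. By~\eqref{eq:V1}, $b^p\le C[u_0]_{t_0}^{p-1}t^{-\alpha}V_\theta$ in $\Omega_\infty$, and $[u_0]_{t_0}\to0$ as $t_0\to0$. By Lemma~\ref{lem:small} we can fix $t_0>0$ such that $b$ is $\infty$-admissible. Put $\tau_0=t_0^\alpha$.

\emph{The gap.} Let $n(\tau,R)$ be the mean value of $P_\tau*u_0$ over $B_R$. It is continuous for $\tau>0$, $R\ge0$. In this range $n<d$. Indeed, $P_\tau*\mathbf 1_{B_R}/|B_R|$, or $P_\tau$ if $R=0$, is strictly decreasing in $|x|$. So it equals $\int\mathbf 1_{B_r}\dd\pi(r)$ for a measure $\pi$ that charges every interval, and
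\[
d-n=\int_0^\infty\big(m_*r^{N-\gamma}-\CC u_0(r)\big)\dd\pi(r)>0.
\]
Moreover, $n\le C\varrho^{-N}\CC u_0(\varrho)$. This follows from~\eqref{eq:cover} if $R\le\tau^{1/(2\beta)}$, and is immediate otherwise.

By~\eqref{eq:d}, there is $\ep>0$ such that $n\le d/2$ if $\varrho<\ep$. If $\varrho\ge\ep$ and $\tau<\tau_0$, then~\eqref{eq:d} gives $d(\tau,R)\le Cd(\tau+\tau_0,R)$. Hence
\begin{equation}\label{eq:gap1}
d(\tau,R)\le2(d-n)(\tau,R)+Cd(\tau+\tau_0,R),\qquad0<\tau<\tau_0.
\end{equation}
Next, given $K>0$, we use compactness where $\varrho\le K$ and~\eqref{eq:d} where $\varrho>K$. We get
\begin{equation}\label{eq:gap2}
d\le C_K(d-n)+CK^{-\gamma},\qquad\tau\ge\tau_0,
\end{equation}
with $C$ independent of $K$. Under the additional hypothesis at infinity, $n\le d/2$ for large $\varrho$. In that case the last term in~\eqref{eq:gap2} can be omitted if $K$ is large.

\emph{Conclusion.} Let $\bar d=\int_0^\infty h_\tau(t)d(\tau,R)\dd\tau$ and $\bar n=\int_0^\infty h_\tau(t)n(\tau,R)\dd\tau$. These are the mean values of $f_*(\cdot,t)$ and $\LL_{u_0}(\cdot,t)$ over $B_R$. If $t\ge t_0$ and $\tau<\tau_0$, then $h_\tau(t)\le Ch_{\tau+\tau_0}(t)$, since $M_\alpha$ is positive and continuous on $[0,2]$. Therefore \eqref{eq:gap1} and~\eqref{eq:gap2} give
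\[
3\bar d\le\eta^{-1}(\bar d-\bar n)+c_0,\qquad t\ge t_0,\ R>0,
\]
for some $\eta=\eta(K)\in(0,1/2)$. Here $c_0=CK^{-\gamma}$ in general, and $c_0=0$ under the additional hypothesis. It follows that $(1+\eta)\bar n\le(1-2\eta)\bar d+\eta c_0$ for $t\ge t_0$. For $t<t_0$ we simply use $(1+\eta)\bar n\le(1-2\eta)\bar d+3\eta\bar n$. Altogether,
\[
(1+\eta)\LL_{u_0}(\cdot,t)\prec(1-2\eta)f_*(\cdot,t)+\eta b(\cdot,t)+\eta c_0\quad\text{for all }t>0.
\]
If $T<\infty$ and $K$ is large, the constant function $c_0$ is $T$-admissible, with supersolution $2c_0$. If $c_0=0$, it is $\infty$-admissible. So the right-hand side is a radially decreasing convex combination of $T$-admissible functions, and Lemma~\ref{lem:sym} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:global}{\rm(b)}]
As $u_0\in L^r(\R^N)$ with $r\ge\ell$, H\"older's inequality and the absolute continuity of the integral give $\CC|u_0|(R)=o(R^{N-\gamma})$ as $R\to0$. Apply Proposition~\ref{prop:border} and Corollary~\ref{cor:Lq}, noting that the Picard iterates do not depend on $T$.
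\end{proof}

\begin{coro}
If $p>p_f$, the value of $[u_0]_\infty$ does not determine whether a nonnegative datum has a global solution. Neither does the value of $\|u_0\|_*$. In particular, $c_2>m_*$.
\end{coro}

\begin{proof}
Let $u_0=m_*\omega_N^{-1}\mathbf 1_{B_1}$. Then $[u_0]_\infty=\|u_0\|_*=m_*$, and $u_0$ satisfies all the hypotheses of Proposition~\ref{prop:border}. So $\lambda u_0$ is $\infty$-admissible for some $\lambda>1$. The datum $\lambda m_*\mu_\gamma$ has the same two norms, and it is not $\infty$-admissible.
\end{proof}

\section{Blow-up results}\label{sec:blowup}

\begin{teo}\label{teo:blowup}
Let $\mu\ge0$. If $D(\mu)>m_*$, problem~\eqref{eq:P} has no global nonnegative solution. This is the case, in particular, if $\liminf_{R\to\infty}R^{\gamma-N}\mu(B_R)>m_*$.
\end{teo}

Together with Theorem~\ref{teo:global}, this gives an exact criterion for a natural class of data.

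\begin{coro}
Let $u_0\in L^q(\R^N)$, $q\in[\ell,\infty]$, be nonnegative and radially decreasing. Assume that $A(R)=R^{\gamma-N}\int_{B_R}u_0$ tends to its supremum as $R\to\infty$. Then there is a global nonnegative $L^q$-solution if and only if $\sup A\le m_*$.
\end{coro}

\begin{proof}[Proof of Theorem~\ref{teo:blowup}]
Let $u$ be a global nonnegative solution with datum $\mu\ne0$. By Theorem~\ref{teo:morrey}, $D(\mu)\le[\mu]_\infty\le c_2$. Choose $x_n$, $R_n$ and $K_n\to\infty$ such that, with $A_n(r)=r^{\gamma-N}\mu(B_r(x_n))$,
\[
\frac1{\log K_n}\int_{R_n}^{K_nR_n}A_n(r)\frac{{\rm d}r}r\to D(\mu).
\]
Apply to $u$ and $\mu$ the transformations~\eqref{eq:scaling} with $x_0=x_n$. Average them over $O\in O(N)$ with the Haar measure, and over $r\in(R_n,K_nR_n)$ with the probability ${\rm d}r/(r\log K_n)$. We obtain a function $v_n$ and a radial measure $\nu_n$. By Jensen's inequality, $v_n\ge\LL_{\nu_n}+\K v_n^p$. The function $v_n$ is finite a.e., because the bound of Lemma~\ref{lem:closed} holds for each of the averaged solutions. So $\nu_n$ is $\infty$-admissible.

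For each $\rho>0$,
\[
\nu_n(B_\rho)=\frac{\rho^{N-\gamma}}{\log K_n}\int_{\rho R_n}^{\rho K_nR_n}A_n(r)\frac{{\rm d}r}r\to D(\mu)\rho^{N-\gamma},
\]
since $0\le A_n\le c_2$. As the measures $\nu_n$ are radial, $\nu_n\to D(\mu)\mu_\gamma$ vaguely. By Lemma~\ref{lem:closed} the limit is $\infty$-admissible, and hence $D(\mu)\le m_*$.
\end{proof}

\section{The value of the threshold}\label{sec:value}

\begin{teo}\label{teo:value}
Let $p\ge p_f$.
\begin{itemize}
\item[(a)] If \eqref{eq:JL} holds, then $m_*(\alpha)=m_s$ for every $\alpha\in(0,1)$.
\item[(b)] If \eqref{eq:JL} fails, then $\alpha\mapsto m_*(\alpha)$ is strictly decreasing on $(0,1)$. If moreover $N>2\beta$ and $p>p_c$, then $m_*(\alpha)>m_s$ for every $\alpha\in(0,1)$.
\end{itemize}
\end{teo}

The proof rests on two lemmas. The first decides when $U$ is a minimal solution. The second shows that a selfsimilar supersolution at the level $m_*$ cannot be strict.

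\subsection{The singular steady state}

Let $I=\int_0^\infty Y(\cdot,t)\dd t=\int_0^\infty P_\tau\dd\tau$. If $N\le2\beta$, then $I\equiv\infty$. If $N>2\beta$, then $I$ is the Riesz kernel, and \cite[Sections~5.9--5.10]{LL}
\begin{equation}\label{eq:power}
I*|x|^{-\sigma-2\beta}=\Lambda(\sigma)^{-1}|x|^{-\sigma},\qquad0<\sigma<N-2\beta.
\end{equation}
The left-hand side is infinite for $\sigma\ge N-2\beta$. Formula~\eqref{eq:power} shows that $1/\Lambda$ is convex. As $\Lambda$ is symmetric about $\sigma_0$, it is nondecreasing to the left of $\sigma_0$ and nonincreasing to the right.

Let $N>2\beta$ and $p>p_c$, that is, $\gamma<N-2\beta$. Then $U=I*U^p$. By~\eqref{eq:gh},
\[
\LL_U=\int_0^\infty\!\Big(\int_0^\tau h_\sigma(t)\dd\sigma\Big)P_\tau*U^p\dd\tau=\int_0^\infty\!\Big(1-\int_0^tg_\tau(s)\dd s\Big)P_\tau*U^p\dd\tau=U-\K U^p.
\]
So $U$ is a global solution with datum $U$, and $m_*\ge m_s$.

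\begin{lema}\label{lem:minimal}
Let $N>2\beta$ and $p>p_c$. The minimal solution with datum $U$ equals $U$ if and only if \eqref{eq:JL} holds.
\end{lema}

\begin{proof}
Let $\T\chi=U^{-1}\K(U^p\chi)$ and $G(s)=1-(1-s)^p$. Note that $\T1\le1$. The iterates~\eqref{eq:picard} for $f=\LL_U$ are $w_n=U(1-\psi_n)$, where $\psi_0=1$ and $\psi_{n+1}=\T G(\psi_n)$. The operator $\T$ preserves the class of nonnegative nondecreasing functions of $t|x|^{-2\beta/\alpha}$. Hence $\psi_n$ decreases to a function $\psi=\T G(\psi)$ in this class, with $0\le\psi\le1$. We have to decide whether $\psi=0$.

\emph{Assume \eqref{eq:JL}.} Let $z=U\psi(\cdot,1)$ and $I_1=\int_0^1Y(\cdot,s)\dd s$, so that $I_1<I$ a.e. Since $G(s)\le ps$ and $\psi$ is nondecreasing in $t$,
\begin{equation}\label{eq:z}
z\le p\Lambda(\gamma)\,I_1*(|x|^{-2\beta}z).
\end{equation}
The kernel $I_1$ is integrable and radially decreasing, so convolution with it is dominated by the Hardy--Littlewood maximal function. Hence $I_1*|x|^{-b}\le C_b|x|^{-b}$ for $0<b<N$. Starting from $z\le U$ and iterating~\eqref{eq:z}, we get $z\le C|x|^{-\gamma-2k\beta}$ for every integer $k\ge0$ with $\gamma+2k\beta<N$. The largest such exponent is at least $N-2\beta$.

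It follows that $J=\int z|x|^{-\sigma_0-2\beta}\dd x$ converges at infinity. It converges at the origin because $\gamma<\sigma_0$. If $J>0$, then \eqref{eq:z} and~\eqref{eq:power} give
\[
J<p\Lambda(\gamma)\int|x|^{-2\beta}z\,\big(I*|x|^{-\sigma_0-2\beta}\big)\dd x=\frac{p\Lambda(\gamma)}{\Lambda(\sigma_0)}J\le J,
\]
which is impossible. So $z=0$, and $\psi=0$ by scaling.

\emph{Assume that \eqref{eq:JL} fails.} Then $\sup_{\gamma\le\sigma<N-2\beta}\Lambda(\sigma)<p\Lambda(\gamma)$. For $x\ne0$, the function $Y(x-y,s)U^p(y)/U(x)$ is a probability density in $(y,s)\in\Omega_\infty$. Consider the Markov chain that jumps from $x$ to $y$, spending a time $s$, with this law. Let $x_n$ be its position after $n$ jumps, with $x_0=x$, and let $T_n<\infty$ be the total time spent. Then
\[
\T^n\chi(x,t)=\mathbb E\big[\chi(x_n,t-T_n)\mathbf 1_{\{T_n<t\}}\big].
\]
By invariance under rotations and dilations, the variables $X_j=\log(|x_j|/|x_{j-1}|)$ are independent and identically distributed, and they have a density. By~\eqref{eq:power}, $\mathbb Ee^{-\theta X_1}=\Lambda(\gamma)/\Lambda(\gamma+\theta)$ if $0<\gamma+\theta<N-2\beta$, and this expectation is infinite for larger $\theta$.

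Let $S_n=X_1+\dots+X_n$. The Cram\'er--Chernoff theorem~\cite{Ch} states that
\[
\lim_{n\to\infty}\mathbb P(S_n\le0)^{1/n}=\inf_{\theta\ge0}\mathbb Ee^{-\theta X_1}.
\]
In our case the infimum exceeds $1/p$. So there are $n$ and $\bar p\in(1,p)$ such that $\bar p^{\,n}\,\mathbb P(S_n<0)>1$.

Let $\chi$ be the indicator function of $\{|x|^{2\beta/\alpha}\le\ep t\}$. At $|x|=1$, $t=1/\ep$,
\[
\T^n\chi=\mathbb P\big(e^{2\beta S_n/\alpha}\le1-\ep T_n\big)\to\mathbb P(S_n<0)\quad\text{as }\ep\to0.
\]
Fix $\ep$ so small that $\bar p^{\,n}\T^n\chi\ge1$ at these points. Since $\T^n\chi$ is a nondecreasing function of $t|x|^{-2\beta/\alpha}$, we have $\bar p^{\,n}\T^n\chi\ge\chi$ everywhere.

Take $\eta\in(0,\bar p^{\,-n})$ such that $G(s)\ge\bar ps$ on $[0,\eta\bar p^{\,n}]$. By induction, $(\T\circ G)^j(\eta\chi)\ge\eta\bar p^{\,j}\T^j\chi$ for $j\le n$. Hence $(\T\circ G)^n(\eta\chi)\ge\eta\chi$. As $\psi_0\ge\eta\chi$, we get $\psi_{kn}\ge\eta\chi$ for all $k$, and so $\psi\ne0$.
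\end{proof}

\subsection{Strict selfsimilar supersolutions}

\begin{lema}\label{lem:strict}
Let $f=\LL_{\mu_\gamma}$ and $m>0$. Let $E\ge0$ be positive on a set of positive measure, and satisfy $E(rx,r^{2\beta/\alpha}t)=r^{-p\gamma}E(x,t)$ for all $r>0$. If $mf+\K E$ is $\infty$-admissible, then $m<m_*$.
\end{lema}

\begin{proof}
Fix $0<\theta<\theta'<\min\{p-1,1/(p-1)\}$, and consider the majorants $V_\theta,V_{\theta'}$ associated with $\mu_\gamma$. The quotient $t^\alpha f^p/V_\theta$ depends only on $\xi=|x|t^{-\alpha/(2\beta)}$. We claim that it tends to $0$ as $\xi\to\infty$ and as $\xi\to0$. We may take $t=1$.

As $|x|\to\infty$, $f^p/V_\theta\le Cf^{p-1}\to0$ by~\eqref{eq:fdecay}. For the other limit, we use~\eqref{eq:V1} and split the integral that defines $V_{\theta'}$ at $s=\sigma\in(0,1)$. This gives
\[
f^p\le CV_{\theta'}\le C\sigma^{\theta'-\theta}V_\theta+C_\sigma.
\]
Now $P_s*\mu_\gamma(0)=cs^{-1/(p-1)}$ and $\theta<1/(p-1)$. So Fatou's lemma shows that $V_\theta(x,1)\to\infty$ as $x\to0$. Since $\sigma$ is arbitrary, the claim follows.

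By the claim and Lemma~\ref{lem:small}, the function $b=2mf\mathbf 1_\Sigma$ is $\infty$-admissible, where $\Sigma=\{\xi<\delta\}\cup\{\xi>1/\delta\}$ and $\delta$ is small.

By scaling, $E$ has positive integral over some set $B_R\times(0,1/2)$. Hence $\K E(\cdot,1)$ is bounded away from zero for $|x|\le1/\delta$. On the other hand, $f(\cdot,1)$ is bounded for $|x|\ge\delta$. As $\K E$ and $f$ scale in the same way, $\K E\ge c_\delta f$ outside $\Sigma$, for some $c_\delta>0$. If $\eta>0$ is so small that $(1-\eta)c_\delta\ge2\eta m$, then
\[
(1+\eta)mf\le(1-\eta)(mf+\K E)+\eta b\quad\text{in }\Omega_\infty.
\]
The right-hand side is $\infty$-admissible by convexity. Hence $(1+\eta)m\le m_*$.
\end{proof}

\subsection{Dependence on the order of the time derivative}

\begin{proof}[Proof of Theorem~\ref{teo:value}]
(a) Suppose that $m_*>m_s$. By Lemma~\ref{lem:minimal} and Proposition~\ref{prop:linear}(a), $U\le C\LL_U$ in $\Omega_\infty$. This contradicts~\eqref{eq:fdecay}.

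(b) Fix $0<\alpha'<\alpha<1$. Let $W$ be the minimal solution of order $\alpha$ with datum $m_*(\alpha)\mu_\gamma$. As the limit of~\eqref{eq:picard}, it is invariant under~\eqref{eq:scaling} with $x_0=0$.

\emph{Step 1: $W$ depends on time.} Suppose that it does not. By invariance, $W=c|x|^{-\gamma}$ with $c\in(0,\infty)$. Letting $t\to\infty$ in $W=f_*+\K W^p$ and using~\eqref{eq:fdecay}, we find $W=I*W^p$. By~\eqref{eq:power} and the remarks around it, this forces $N>2\beta$, $p>p_c$ and $W=U$. Then $f_*=U-\K U^p=\LL_U$, so $U$ is the minimal solution with datum $U$. Since \eqref{eq:JL} fails, this contradicts Lemma~\ref{lem:minimal}.

\emph{Step 2: subordination.} Let $\nu=\alpha'/\alpha$ and
\[
\Sb F(x,t)=\int_0^\infty M_\nu(s)F(x,st^\nu)\dd s.
\]
We mark with a prime the objects of order $\alpha'$, and with a hat the Laplace transform in $t$. For bounded $F$,
\[
\widehat{\Sb F}(\lambda)=\lambda^{\nu-1}\widehat F(\lambda^\nu),\qquad\widehat{\K F}(\lambda)=\int_0^\infty e^{-\tau\lambda^\alpha}P_\tau*\widehat F(\lambda)\dd\tau.
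\]
Hence $\Sb\K F=\K'\Sb F$, and this extends to all $F\ge0$ by monotone convergence. In the same way $\Sb h_\tau=h'_\tau$, so that $\Sb\LL_{\mu_\gamma}=\LL'_{\mu_\gamma}$.

By Lemma~\ref{lem:closed} and scaling, $\int_0^S\int_{B_R}W^p$ is finite and grows at most like a power of $S$. Since $M_\nu$ decays exponentially, $\Sb(W^p)$ is finite a.e., and so is $v=\Sb W$. Applying $\Sb$ to the equation for $W$, we obtain
\[
v=m_*(\alpha)\LL'_{\mu_\gamma}+\K'E+\K'v^p,\qquad E:=\Sb(W^p)-(\Sb W)^p.
\]
By Jensen's inequality, $E\ge0$. Since $M_\nu>0$, we could have $E=0$ a.e.\ only if $W$ were independent of time, which Step~1 excludes. Moreover, $E(rx,r^{2\beta/\alpha'}t)=r^{-p\gamma}E(x,t)$. Lemma~\ref{lem:strict}, applied with the order $\alpha'$, gives $m_*(\alpha)<m_*(\alpha')$.

Finally, let $N>2\beta$ and $p>p_c$. Taking any $\alpha''\in(\alpha,1)$, we conclude that $m_*(\alpha)>m_*(\alpha'')\ge m_s$.
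\end{proof}

\end{document}
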